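\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\shd}{\mathcal{D}}
\newcommand{\she}{\mathcal{E}}
\newcommand{\shk}{\mathcal{K}}
\newcommand{\shm}{\mathcal{M}}
\newcommand{\sho}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\IV}{\mathcal{I}_V}
\newcommand{\stks}{\mathfrak{S}}
\newcommand{\stkt}{\mathfrak{T}}
\newcommand{\stkMod}{\mathfrak{Mod}}
\newcommand{\catMod}{\mathsf{Mod}}
\newcommand{\Lie}{\mathsf{L}}
\DeclareMathOperator{\im}{im}
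\DeclareMathOperator{\rk}{rk}

\title{Twisted simple microdifferential modules\\ and the formal adjoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using the formal adjoint, we give a short proof of the theorem of
D'Agnolo and Schapira which determines, on each bicharacteristic leaf,
the twist of a microdifferential module globally simple along an
involutive submanifold. The proof needs neither a normal form for the
submanifold nor the calculus of subprincipal symbols. The non-existence
of twisted wave equations on grassmannians follows by restriction to a
projective line.
\end{abstract}

\section*{Introduction}

The Penrose transform sends the line bundles $\sho(m)$, $m\in\Z$, on
projective $3$-space to the massless field equations on the grassmannian
of $2$-planes in $\C^4$. All these systems are simple along the same
involutive submanifold of the cotangent bundle. D'Agnolo and
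Schapira~\cite{DS} showed that no module with non trivial twist is
globally simple along this submanifold, so that there are no such
equations of arbitrary complex helicity.

They deduce this from a general theorem. Let $X$ be a complex manifold,
$V\subset\dot T^*X$ a conic involutive submanifold, and $\Sigma$ a
bicharacteristic leaf. If a twisted microdifferential module $\shm$ is
globally simple along $V$, then its twist has the same class in
$H^2(\Sigma;\C_\Sigma^\times)$ as that of the relative half-forms
$\Omega_{\Sigma/X}^{1/2}$. This is \cite[Theorem~7.1]{DS}, and
Theorem~\ref{th:main} below.

The proof in \cite{DS} builds on Kashiwara--Oshima~\cite{KO} and
Kashiwara--Kawai~\cite{KK}. By means of the subprincipal symbol and of a
normal form for $V$, it identifies a graded piece of the $V$-filtration
of $\she_X$ with a ring of twisted differential operators along the
leaves. This is done for regular $V$, and the general case is reduced to
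that one by adding a variable. Our purpose is to show that all of these
steps can be dispensed with. From microlocal analysis we only use the
principal symbol and the formal adjoint $P\mapsto P^*$.

The argument runs as follows. Let $\IV$ be the Lie algebra of operators
of order at most one whose symbol of order one vanishes on $V$, and let
$\Mbar$ be the module of symbols of $\shm$.
\begin{itemize}
\item[(i)] An operator $P\in\IV$ acts on $\Mbar$ in two ways, as $P$ and
as $-P^*$. It also acts on $\Omega_\Sigma$, as the Lie derivative along
its Hamiltonian field. These are three Lie algebra actions.
\item[(ii)] None of them need be a connection on $\Sigma$, but their
defects cancel on $\Mbar\otimes\Mbar\otimes\Omega_{\Sigma/X}^{-1}$. The
connection so obtained is flat, because it comes from Lie algebra
actions.
\item[(iii)] Hence, on $\Sigma$, the transition functions of $\Mbar$ are,
up to constant factors, square roots of transition functions of
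$\Omega_{\Sigma/X}$. This gives the theorem.
\end{itemize}

The connection in (ii) is not new: it is the square of the one
in~\cite{DS} (see Remark~\ref{re:transport}). Our contribution is this
way of constructing it and of seeing that it is flat. The formal adjoint
was used by Kashiwara~\cite{K1} to quantize contact manifolds, and our
use of it is a microlocal form of the familiar fact that passing to the
opposite ring of twisted differential operators exchanges the twists
$\mathcal L$ and $\Omega\otimes\mathcal L^{-1}$ (see \cite[\S2]{BB}).
The formulation by a flat connection on
$\mathcal L^{\otimes2}\otimes\Omega^{-1}$ appears in the work of
Baranovsky, Ginzburg, Kaledin and Pecharich~\cite{BGKP}, who use formal
geometry to characterize the quantizable line bundles on algebraic
Lagrangian subvarieties (see \cite{LY} for the graded case). Related
obstructions for deformations of bundles on coisotropic subvarieties are
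found in \cite{BGP,P,B}.

\section{Review on twisted modules}

This section fixes the \v{C}ech description of the two classes to be
compared. Our conventions are those of \cite[\S1]{DS}.

\medskip

Let $X$ be a complex manifold, $\pi\colon T^*X\to X$ its cotangent
bundle, $\dot T^*X$ the complement of the zero-section, and $\she_X$ the
ring of microdifferential operators. We write $\Omega_X$ for the sheaf of
holomorphic forms of top degree, and call its nowhere vanishing sections
volume forms.

A stack of twisted sheaves $\stkt$ on $X$ is determined up to
$\C$-equivalence by a class $[\stkt]\in H^2(X;\C_X^\times)$. Let
$\{c_{ijk}\}$ be a cocycle describing $\stkt$ on an open covering
$\{U_i\}$. An object $\shm$ of $\catMod(\she_X;\pi^{\circledast}\stkt)$
amounts to $\she_X$-modules $\shm_i$ on $\pi^{-1}(U_i)$, together with
$\she_X$-linear isomorphisms $\varphi_{ij}\colon\shm_j\to\shm_i$ on
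$\pi^{-1}(U_{ij})$ such that
\begin{equation}\label{eq:twist}
\varphi_{ij}\circ\varphi_{jk}=c_{ijk}\,\varphi_{ik}.
\end{equation}
A subsheaf of $\shm$ is a family of subsheaves of the $\shm_i$ which
correspond to each other under the $\varphi_{ij}$.

Let $\shk$ be a line bundle on a complex manifold $Y$. Choose local
generators $\kappa_i$ on a covering whose non empty finite intersections
are contractible, and holomorphic functions $\rho_{ij}$ with
$\rho_{ij}^2=\kappa_j/\kappa_i$. The twisted line bundle $\shk^{1/2}$
lives in a stack $\stks_{\shk^{1/2}}$, whose class is that of a cocycle
with values $\pm1$:
\begin{equation}\label{eq:half}
[\stks_{\shk^{1/2}}]=[\{\rho_{ij}\rho_{jk}/\rho_{ik}\}]
\quad\text{in }H^2(Y;\C_Y^\times).
\end{equation}

\section{Review on microdifferential operators}

Here we list the properties of $\she_X$ that will be used, and define
globally simple modules. The basic reference is \cite[Chapter~II]{SKK};
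see also \cite{K2}, and \cite{K1}, \cite[\S5]{PS} for the adjoint.

\medskip

We work on $\dot T^*X$. Let $\she_X(k)$ be the sheaf of operators of
order at most $k$, and $\sho_{T^*X}(k)$ the sheaf of functions
homogeneous of degree $k$. The principal symbol $\sigma_k$ identifies
$\she_X(k)/\she_X(k-1)$ with $\sho_{T^*X}(k)$. For $P\in\she_X(k)$ and
$Q\in\she_X(l)$,
\begin{equation}\label{eq:symbol}
\sigma_{k+l}(PQ)=\sigma_k(P)\sigma_l(Q),\qquad
\sigma_{k+l-1}([P,Q])=\{\sigma_k(P),\sigma_l(Q)\}.
\end{equation}
We write $H_f=\{f,\cdot\}$ for the Hamiltonian vector field of $f$.

A volume form $\omega$ on an open subset $U\subset X$ defines the formal
adjoint $P\mapsto P^*$, which extends the adjoint of differential
operators given by integration by parts. It is usually written as a map
over the antipodal map. Since $\she_X$ is the inverse image of a sheaf on
the projective cotangent bundle, we regard it as a $\C$-linear, order
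preserving map from $\she_X|_{\dot T^*U}$ to itself. It satisfies
\begin{equation}\label{eq:adjoint}
(PQ)^*=Q^*P^*,\qquad \sigma_k(P^*)=(-1)^k\sigma_k(P),
\end{equation}
and, for $h\in\sho_X^\times$,
\begin{equation}\label{eq:change}
\text{the adjoint of $P$ with respect to $h\omega$ is $h^{-1}P^*h$.}
\end{equation}

Let $V\subset\dot T^*X$ be a conic involutive submanifold (smooth and
locally closed) of codimension $d$, and put
$$
\IV=\{P\in\she_X(1)|_V;\ \sigma_1(P)|_V=0\}.
$$
This is an $\she_X(0)|_V$-bimodule containing $\she_X(0)|_V$. It is stable
under commutators and adjoints, by \eqref{eq:symbol} and
\eqref{eq:adjoint}.

Locally, $V$ is the inverse image of a submanifold of the projective
cotangent bundle. It thus has equations $f_1,\dots,f_d$, homogeneous of
degree one and with independent differentials, and any function of degree
one vanishing on $V$ is a combination of them with coefficients of degree
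zero. Choose $P_\nu\in\IV$ with $\sigma_1(P_\nu)=f_\nu$. Then any
$P\in\IV$ is locally of the form
\begin{equation}\label{eq:generate}
P=\sum_{\nu=1}^d A_\nu P_\nu+B,\qquad A_\nu,B\in\she_X(0).
\end{equation}
The fields $H_{f_1},\dots,H_{f_d}$ are tangent to $V$, and form a frame
of its bicharacteristic foliation.

\begin{definition}[{\cite[Definition~4.2]{DS}}]
A coherent $\she_X$-module $\shm$, possibly twisted, is called globally
simple along $V$ if it is generated by a coherent $\she_X(0)$-submodule
$\shm_0$ such that $\IV\shm_0\subset\shm_0$ and
$$
\Mbar:=\shm_0/\she_X(-1)\shm_0
$$
is locally isomorphic to $\sho_V(0)$, the sheaf of functions on $V$
homogeneous of degree zero.
\end{definition}

(In \cite{DS} stability is required under the ring generated by $\IV$,
which is the same condition.) As $[\IV,\she_X(-1)]\subset\she_X(-1)$,
each $P\in\IV$ acts on $\Mbar$. Writing $PA=AP+[P,A]$ with
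$A\in\she_X(0)$, we get from \eqref{eq:symbol} the Leibniz rule
\begin{equation}\label{eq:leibniz}
P(au)=a\,Pu+H_{\sigma_1(P)}(a)\,u,\qquad a\in\sho_V(0),\ u\in\Mbar.
\end{equation}
Since $\sigma_1(-P^*)=\sigma_1(P)$, the operator $-P^*$ obeys this rule
with the same vector field as $P$.

\section{A closed one-form on the leaves}

This section contains the one computation of the proof. It is local, so
we take $\shm$ untwisted and globally simple along $V$.

\medskip

Let $\Sigma$ be a bicharacteristic leaf of $V$, with its own manifold
topology. We regard $\IV$, $\sho_V(0)$ and $\Mbar$ as sheaves on $\Sigma$
by taking sheaf-theoretic inverse images. In formulas with values in
$\sho_\Sigma$, functions on $V$ or on $X$ are understood to be pulled
back to $\Sigma$.

For $P\in\IV$, let $v_P=H_{\sigma_1(P)}|_\Sigma$, a vector field on
$\Sigma$. If $A\in\she_X(0)$ has symbol $a$, then
\begin{equation}\label{eq:fields}
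v_A=0,\qquad v_{AP}=a\,v_P,\qquad v_{[P,Q]}=[v_P,v_Q].
\end{equation}
Denote by $\Lie(v)$ the Lie derivative on $\Omega_\Sigma$. By Cartan's
formula,
\begin{equation}\label{eq:cartan}
\Lie(av)\mu=\Lie(v)(a\mu)=a\,\Lie(v)\mu+v(a)\,\mu,
\qquad a\in\sho_\Sigma,\ \mu\in\Omega_\Sigma.
\end{equation}

\begin{proposition}\label{pr:form}
Let $W\subset\Sigma$ be open. Let $u$ be a generator of $\Mbar$ on $W$,
$\omega$ a volume form on a neighborhood of $\pi(W)$ in $X$, and $\mu$ a
volume form on $W$.
\begin{itemize}
\item[\rm(a)] There is a unique holomorphic $1$-form
$\eta=\eta(u,\omega,\mu)$ on $W$ such that, for all local sections $P$ of
$\IV$,
\begin{equation}\label{eq:eta}
\langle\eta,v_P\rangle=
\frac{Pu}{u}-\frac{P^*u}{u}-\frac{\Lie(v_P)\mu}{\mu}.
\end{equation}
\item[\rm(b)] For invertible $g\in\sho_V(0)$, $h\in\sho_X$ and
$m\in\sho_\Sigma$,
$$
\eta(gu,h\omega,m\mu)=\eta(u,\omega,\mu)+d\log(g^2h/m).
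$$
\item[\rm(c)] The form $\eta$ is closed.
\end{itemize}
\end{proposition}

\begin{proof}
Call $\theta(P)\in\sho_\Sigma$ the right hand side of \eqref{eq:eta}, and
let $A\in\she_X(0)$ have symbol $a$. The three terms $\gamma(P)$ of
$\theta(P)$ are additive in $P$ and behave as follows. The last column
gives the increment of $\gamma(P)$ when $(u,\omega,\mu)$ is replaced with
$(gu,h\omega,m\mu)$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\gamma(P) & \gamma(A) & \gamma(AP)-a\gamma(P) & \text{increment}\\
\hline
Pu/u & a & 0 & v_P(\log g)\\
-P^*u/u & -a & v_P(a) & v_P(\log (gh))\\
-\Lie(v_P)\mu/\mu & 0 & -v_P(a) & -v_P(\log m)\\
\hline
\theta(P) & 0 & 0 & v_P(\log(g^2h/m))
\end{array}
$$
The first row follows from $Au=au$ and \eqref{eq:leibniz}. For the
second, \eqref{eq:adjoint} gives $A^*u=au$ and $-(AP)^*u=-P^*(au)$, while
by \eqref{eq:change} the new value of the term is $-P^*(hgu)/(hgu)$. One
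then applies the Leibniz rule for $-P^*$. The third row follows from
\eqref{eq:fields} and \eqref{eq:cartan}. The last row is the sum of the
others.

(a) Locally, $v_{P_1},\dots,v_{P_d}$ is a frame of $T\Sigma$, so there is
a unique $\eta$ with $\langle\eta,v_{P_\nu}\rangle=\theta(P_\nu)$ for all
$\nu$. For $P$ as in \eqref{eq:generate}, the table and \eqref{eq:fields}
give
$$
\theta(P)=\sum_\nu\sigma_0(A_\nu)\,\theta(P_\nu)=\langle\eta,v_P\rangle.
$$
By uniqueness, these local forms glue.

(b) This is the last column of the table.

(c) Each of the three assignments $D_P=P$, $D_P=-P^*$ and
$D_P=\Lie(v_P)$ satisfies $D_{[P,Q]}=[D_P,D_Q]$, and the Leibniz rule with
respect to $H_{\sigma_1(P)}$. Take $s=u$ in the first two cases and
$s=\mu$ in the third. Expanding $[D_P,D_Q]s$ gives, on $\Sigma$,
$$
\frac{D_{[P,Q]}s}{s}
=v_P\Bigl(\frac{D_Qs}{s}\Bigr)-v_Q\Bigl(\frac{D_Ps}{s}\Bigr).
$$
The same identity therefore holds for $\theta$, and
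$$
d\eta(v_P,v_Q)=v_P(\theta(Q))-v_Q(\theta(P))-\theta([P,Q])=0.
$$
As the fields $v_P$ span $T\Sigma$, we get $d\eta=0$.
\end{proof}

Regularity of $V$ played no role. Here is a Lagrangian example.

\begin{example}
Let $X=\C$, $\Sigma=V=\{x=0,\ \xi\neq0\}$, and let $\shm$ be generated by
$u$ with the relation $x\partial_xu=\lambda u$. For $\omega=dx$ and
$P=x\partial_x$ we have $P^*=-P-1$ and $v_P=-\xi\partial_\xi$. Hence
$\eta(u,dx,d\xi)=-(2\lambda+2)\,d\xi/\xi$, and $\eta$ vanishes for
$\mu=(\xi^{-\lambda-1})^2d\xi$.
\end{example}

\begin{remark}\label{re:transport}
For $P$ of order one, $\frac12\sigma_0(P+P^*)$ is the subprincipal symbol
of $P$, once half-forms are trivialized by $\omega^{1/2}$. Thus $\eta=0$
is the classical transport equation for the half-form $\mu^{1/2}$
(cf.~\cite{KO,KK}), and $\eta/2$ is the form of the connection used
in~\cite{DS}. We shall not need this comparison.
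\end{remark}

\section{Statement and proof of the result}

Let $\pi_\Sigma\colon\Sigma\to X$ be the map induced by $\pi$, and
$\pi_\Sigma^\sharp$ the corresponding pull-back in cohomology. Put
$\Omega_{\Sigma/X}=\Omega_\Sigma\otimes\pi_\Sigma^*\Omega_X^{-1}$.

\begin{theorem}[D'Agnolo--Schapira]\label{th:main}
Let $\stkt$ be a stack of twisted sheaves on a complex manifold $X$, and
$V\subset\dot T^*X$ a conic involutive submanifold. Suppose that some
$\shm\in\catMod(\she_X;\pi^{\circledast}\stkt)$ is globally simple along
$V$. Then, for every bicharacteristic leaf $\Sigma$ of $V$,
$$
\pi_\Sigma^\sharp([\stkt])=[\stks_{\Omega_{\Sigma/X}^{1/2}}]
\quad\text{in }H^2(\Sigma;\C_\Sigma^\times).
$$
\end{theorem}

\begin{proof}
Describe $\shm$ as in \eqref{eq:twist}. Repeating the sets $U_i$ if
necessary, cover $\Sigma$ by small balls $W_i\subset\pi_\Sigma^{-1}(U_i)$
carrying data $(u_i,\omega_i,\mu_i)$ as in Proposition~\ref{pr:form},
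where $u_i$ generates $\Mbar_i$. By part (c) and the Poincar\'e lemma,
$\eta(u_i,\omega_i,\mu_i)=d\psi_i$ for some $\psi_i\in\sho_\Sigma(W_i)$.
By part (b), after replacing $\mu_i$ with $e^{\psi_i}\mu_i$ we have
$$
\eta(u_i,\omega_i,\mu_i)=0.
$$
Refine the covering so that its non empty finite intersections are
contractible. The sections $\kappa_i=\mu_i\otimes\omega_i^{-1}$ generate
$\Omega_{\Sigma/X}$. Choose $\rho_{ij}$ with
$\rho_{ij}^2=\kappa_j/\kappa_i$.

On $W_{ij}$, write $\varphi_{ij}(u_j)=g_{ij}u_i$. Since
$\varphi_{ij}\colon\Mbar_j\to\Mbar_i$ commutes with the action of $\IV$,
part (b) gives
$$
0=\eta(u_j,\omega_j,\mu_j)=\eta(g_{ij}u_i,\omega_j,\mu_j)
=d\log(g_{ij}^2/\rho_{ij}^2).
$$
So $b_{ij}=g_{ij}/\rho_{ij}$ is a non zero constant on $W_{ij}$. Applying
\eqref{eq:twist} to $u_k$, we find on $W_{ijk}$
$$
c_{ijk}=\frac{g_{ij}g_{jk}}{g_{ik}}
=\frac{b_{ij}b_{jk}}{b_{ik}}\cdot\frac{\rho_{ij}\rho_{jk}}{\rho_{ik}}.
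$$
The first factor is a coboundary with values in $\C^\times$, and the
second is the cocycle \eqref{eq:half} for $\shk=\Omega_{\Sigma/X}$.
\end{proof}

\begin{remark}
The argument also gives the higher rank statement of
\cite[Remark~7.2]{DS}: if $\Mbar$ is locally isomorphic to $\sho_V(0)^r$,
the two classes in Theorem~\ref{th:main} have the same $r$-th power. Take
for $u$ a basis of $\Mbar$. In \eqref{eq:eta}, read $Pu/u$ and $P^*u/u$
as the traces of the matrices expressing $Pu$ and $P^*u$ in this basis,
and multiply the third term by $r$. The two middle columns of the table
are multiplied by $r$, and the proof of (c) is unchanged because a
commutator of matrices has zero trace. In (b) the increment becomes
$d\log(g^2h^r/m^r)$, where $g$ is the determinant of the change of basis.
Thus $g_{ij}/\rho_{ij}^r$ is constant, while
$g_{ij}g_{jk}/g_{ik}=c_{ijk}^r$.
\end{remark}

\section{Application: twisted wave equations}

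For completeness, we deduce \cite[Theorem~8.1]{DS}. The description of
the leaves and the computation of $\Omega_{\Sigma/\GG}$ below go back to
that paper.

\medskip

Let $\TT$ be a complex vector space of dimension $n+1$, and $\GG$ the
grassmannian of its subspaces of dimension $p+1$, where $1\le p\le n-2$.
One has
$$
T^*\GG=\{(x;\xi)\in\GG\times\mathrm{End}(\TT);\
\im\xi\subset x\subset\ker\xi\}.
$$
The submanifold attached to the Penrose correspondence is
$V=\{\rk\xi=1\}$. The massless field equations correspond to $n=3$,
$p=1$.

\begin{theorem}[D'Agnolo--Schapira]
Let $\stkt$ be a stack of twisted sheaves on $\GG$. If some object of
$\catMod(\shd_\GG;\stkt)$ has a microlocalization which is globally
simple along $V$, then $\stkt$ is $\C$-equivalent to the stack
$\stkMod(\C_\GG)$ of untwisted sheaves.
\end{theorem}

\begin{proof}
The set $V$ is an orbit of $GL(\TT)$, of codimension
$(p+1)(n-p)-n=p(n-1-p)$. The symplectic orthogonal $TV^\bot$ is therefore
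the kernel of the differential of the moment map $(x;\xi)\mapsto\xi$. The
fiber of this map through a point of $V$ lies in $V$, and is identified
by $\pi$ with
$$
\Sigma=\{x\in\GG;\ y\subset x\subset z\},\qquad y=\im\xi,\quad z=\ker\xi.
$$
This is the grassmannian of $p$-planes in the $(n-1)$-dimensional space
$z/y$. Its dimension is the codimension of $V$, so that
$T\Sigma=TV^\bot|_\Sigma$. Hence $V$ is involutive, and $\Sigma$, being
compact and connected, is a bicharacteristic leaf.

Choose $y\subset x_-\subset x_+\subset z$ with $\dim x_-=p$ and
$\dim x_+=p+2$, and consider the projective line
$\ell=\{x;\ x_-\subset x\subset x_+\}\subset\Sigma$. On such a line, the
canonical bundle of a grassmannian of subspaces of $\C^N$ has degree
$-N$. So $\Omega_{\Sigma/\GG}|_\ell$ has degree $-(n-1)+(n+1)=2$, and is
the square of a line bundle. By Theorem~\ref{th:main}, the restriction of
$[\stkt]$ to $\ell$ is trivial. Since $\ell$ generates $H_2(\GG;\Z)$ and
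$H^2(\GG;\C_\GG^\times)=\mathrm{Hom}(H_2(\GG;\Z),\C^\times)$, the class
$[\stkt]$ is trivial.
\end{proof}

\end{document}
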